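\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}

\title{Automatic continuity for mapping class groups of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
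We prove that the closure of the compactly supported mapping class group of any locally finite graph has automatic continuity, and that it is uniformly perfect when the graph has infinite rank. We deduce that the pure mapping class group has automatic continuity exactly when finitely many ends are accumulated by loops. We also reduce the question for the full mapping class group to one about homeomorphisms of a zero-dimensional space, and answer it positively for all stable graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be an infinite graph which is connected and locally finite. Its \textit{mapping class group} $\Map(\Gamma)$, introduced by Algom-Kfir and Bestvina \cite{AB}, consists of the proper homotopy equivalences of $\Gamma$ up to proper homotopy. This Polish group is the infinite type counterpart of $\Out(F_n)$. The \textit{rank} of $\Gamma$ is the rank of $\pi_1(\Gamma)$. We write $E$ for the space of ends and $E_\ell\subseteq E$ for the closed set of ends \textit{accumulated by loops}, meaning those whose neighborhoods all have infinite rank.

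The kernel of the action on $E$ is the \textit{pure mapping class group} $\PMap(\Gamma)$. It contains the group $\PMap_c(\Gamma)$ of classes with a representative equal to the identity off a compact set.

A topological group has \textit{automatic continuity} if every homomorphism from it to a separable topological group is continuous. It has the \textit{small index property} if every subgroup of index less than $2^{\aleph_0}$ is open. Automatic continuity holds for the homeomorphism groups of the Cantor set \cite{RS} and of compact manifolds \cite{Mann}. For mapping class groups of surfaces it often fails, as Domat showed (with Dickmann in one case).

\begin{theorem}[\cite{Domat}]\label{domat}
Let $S$ be an orientable infinite type surface without boundary. Then $\overline{\PMap_c(S)}$ is not perfect, and it has a discontinuous homomorphism to $\Q$.
\end{theorem}

The surfaces with automatic continuity were later determined by Dickmann for the pure mapping class group \cite{D2}, and by Bestvina, Domat, and Rafi for the full group under a stability assumption \cite{BDR}. The second paper also covers stable trees, since $\Map(\Gamma)=\Homeo(E)$ in rank zero. For graphs in general the problem has remained open. Ghaswala, Iyer, Lyman, and Vlamis recently proved that the Polish group topology on $\Map(\Gamma)$ is unique for most graphs. They point out that the stronger property of automatic continuity appears to be unknown outside of a few special cases \cite{GILV}. We show that the obstruction in Theorem \ref{domat} never occurs for graphs.

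\begin{thmA}
Let $\Gamma$ be a connected, locally finite, infinite graph.
\begin{itemize}
\item $\overline{\PMap_c(\Gamma)}$ has automatic continuity and the small index property.
\item If $\Gamma$ has infinite rank, then every element of $\overline{\PMap_c(\Gamma)}$ is a product of four commutators, and this group has no proper normal subgroup of index less than $2^{\aleph_0}$.
\end{itemize}
\end{thmA}

Domat, Hoganson, and Kwak described the quotient of $\PMap(\Gamma)$ by this subgroup using flux homomorphisms \cite{DHK1,DHK2}; see Theorem \ref{flux}. Together with their work, Theorem A settles the pure case for every graph.

\begin{thmB}
The following are equivalent.
\begin{itemize}
\item $\PMap(\Gamma)$ has automatic continuity.
\item $\PMap(\Gamma)$ has the small index property.
\item $\Gamma$ has finitely many ends accumulated by loops.
\end{itemize}
\end{thmB}

For the full group, let $X$ be the compact space obtained from $E$ by adding isolated points, as many as the rank of $\Gamma$, which accumulate exactly on $E_\ell$. Let $\Homeo(X,E)$ be the group of homeomorphisms of $X$ preserving $E$. We call $\Gamma$ \textit{stable} if each $x\in E$ has a basis of clopen neighborhoods $O$ for which the triples $(O,O\cap E_\ell,x)$ are all homeomorphic. Graphs with finitely many ends are stable, and so is the infinite binary tree with a loop at each vertex.

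\begin{thmC}
$\Map(\Gamma)$ has automatic continuity if and only if $\Homeo(X,E)$ does. This is the case for every stable graph, and it fails for some graph with countably many ends.
\end{thmC}

For unstable graphs Theorem C is a reduction. It removes the free group from the problem, but we do not give an explicit criterion on $(X,E)$. The simplest new example is the \textit{Loch Ness Monster graph}, a ray with a loop at every vertex. Its mapping class group is uniformly perfect and has automatic continuity, whereas the mapping class group of the Loch Ness Monster surface has neither property.

Our method comes from Dickmann's work on surfaces with noncompact boundary \cite{D1}. He proves uniform perfectness for a Disk with Handles in three steps. A mapping class is fragmented into two maps with sparse supports, the surface is cut into Sliced Loch Ness Monsters, and a shift in each piece provides infinitely many disjoint copies of the support. We carry this out for graphs, where fixing a spanning tree takes the place of noncompact boundary. The main new point is that two conjugates of the stabilizer of the tree account for each fragment. We also treat a whole convergent sequence at once, which gives the following decomposition. Ample generics are defined in Section \ref{main}.

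\begin{thmD}
Suppose $\Gamma$ has infinite rank and $f_n\to1$ in $\overline{\PMap_c(\Gamma)}$. For $k=1,\dots,4$ there exist a Polish group $\W_k$ with ample generics, a continuous homomorphism $\psi_k:\W_k\to\overline{\PMap_c(\Gamma)}$, and a sequence of commutators $x_{n,k}\to 1$ in $\W_k$ such that for all $n$
$$f_n=\psi_1(x_{n,1})\,\psi_2(x_{n,2})\,\psi_3(x_{n,3})\,\psi_4(x_{n,4}).$$
\end{thmD}

\section{Outline}\label{outline}

Section \ref{background} fixes a model for $\Gamma$ and describes mapping classes by their effect on edge paths. Section \ref{slicing} contains the two results about the stabilizer of a spanning tree. Lemma \ref{two} expresses an automorphism of a finite subgraph in terms of two automorphisms fixing the tree. Lemma \ref{monsters} places sparse products of such automorphisms inside a product of wreath products.

In Section \ref{main} we prove a fragmentation lemma for sequences and then Theorems D and A. Section \ref{extending} proves Theorems B and C. There we show that permutations of the loops realize all of $\Map(\Gamma)/\overline{\PMap_c(\Gamma)}$, and that automatic continuity is preserved by extensions of Polish groups.

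The reader may wonder why the proof of Theorem \ref{domat} does not transfer to graphs. That proof uses higher and higher powers of Dehn twists about separating curves which go out an end. A graph has similar elements. If a loop $a$ is attached at the initial vertex of a separating edge $e$, we may replace $e$ by the path $a^ke$. Suppose, however, that a spare loop $c$ is attached at the same vertex, and consider the maps
$$p:e\mapsto ce,\qquad \beta:c\mapsto ca^{-k},$$
each fixing all other edges. Then $p\beta p^{-1}\beta^{-1}$ sends $e$ to $a^ke$ and fixes everything else. So every power is a single commutator. Moreover, $p$ is independent of $k$, and $\beta$ changes only a loop. Lemma \ref{two} is the general form of this computation.

\section{Background}\label{background}

\subsection{Classification of Graphs}

\begin{theorem}[\cite{ADMQ}]\label{classification}
Two connected locally finite graphs are proper homotopy equivalent if and only if they have the same rank and homeomorphic pairs $(E,E_\ell)$. In this case every homeomorphism of the pairs is induced by a proper homotopy equivalence.
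\end{theorem}

The topological groups we study depend only on the proper homotopy type of $\Gamma$ \cite{AB,DHK1}. In infinite rank we always use the following model.

\begin{construction}\label{model}
Take a locally finite tree $T$ with root $o$ and end space $E$, in which every vertex has a child. Let $T_\ell$ be the union of the rays from $o$ to the points of $E_\ell$. Form $\Gamma$ by attaching one oriented loop at each vertex of $T_\ell$. We denote the set of these loops by $L$, and we identify each loop with its vertex when convenient.
\end{construction}

The \textit{depth} of a vertex is its distance from $o$. A vertex, loop, or end is \textit{below} $v$ if the path in $T$ from $o$ to it contains $v$. Let $\Gamma[r,s]$ be the subgraph spanned by the vertices with depth in $[r,s]$, including their loops, and let $B_r=\Gamma[0,r]$.

\subsection{The Topology}

For a finite subgraph $K$, let $U_K$ be the set of classes which have a representative $f$ with a proper homotopy inverse $g$ satisfying the following conditions.
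\begin{itemize}
\item Both $f$ and $g$ are the identity on $K$ and preserve each complementary component of $K$.
\item There are proper homotopies from $fg$ and $gf$ to the identity which are stationary on $K$ and preserve each complementary component.
\end{itemize}

\begin{theorem}[\cite{AB}]
$\Map(\Gamma)$ is a Polish group in which the $U_K$ are open subgroups forming a neighborhood basis of the identity. The action on ends is a continuous homomorphism to $\Homeo(E,E_\ell)$.
\end{theorem}

From now on we abbreviate
$$N=\overline{\PMap_c(\Gamma)},\qquad U_r=U_{B_r}.$$

\begin{lemma}\label{finiterank}
If $\Gamma$ has finite rank, then $\PMap(\Gamma)$ is discrete.
\end{lemma}

\begin{proof}
Let $K$ be a finite connected subgraph containing every cycle. The closure of each complementary component is a tree meeting $K$ in one vertex. An element of $U_K\cap\PMap(\Gamma)$ has a representative which preserves each such tree and fixes its ends and that vertex. The homotopy along geodesics to the identity is proper, so $U_K\cap\PMap(\Gamma)$ is trivial.
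\end{proof}

\subsection{Edge Paths}

Assume $\Gamma$ has infinite rank. Let $\Pi$ be the groupoid of reduced edge paths in $\Gamma$, with concatenation written from left to right. Automorphisms of $\Pi$ are always required to fix every vertex. An automorphism $\theta$ is \textit{proper} if each finite subgraph meets only finitely many of the paths $\theta^{\pm1}(e)$, as $e$ ranges over the edges.

A proper automorphism determines a proper map of $\Gamma$ sending each edge $e$ along $\theta(e)$. A path can be tightened within its own image, so this gives a homomorphism $\theta\mapsto[\theta]$ from the group of proper automorphisms to $\PMap(\Gamma)$.

For a finite subgraph $A$, let $\Aut(A)$ be the countable discrete group of automorphisms which fix all edges outside $A$ and map the subgroupoid of paths in $A$ onto itself. It is the product of the corresponding groups for the components of $A$, and it is trivial if $A$ is a tree.

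\begin{lemma}\label{supports}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose a proper automorphism $\theta$ fixes every edge meeting $B_r$, and $\theta^{\pm1}$ send every other edge to a path disjoint from $B_r$. Then $[\theta]\in U_r$.
\item If $A_1,A_2,\dots$ are disjoint finite subgraphs, then $\theta\mapsto[\theta]$ is a continuous homomorphism $\prod_i\Aut(A_i)\to N$.
\item Every element of $\PMap_c(\Gamma)$ is represented in $\Aut(B_s)$ for all large $s$.
\item Every element of $\PMap_c(\Gamma)\cap U_r$ is represented in $\Aut(\Gamma[r,s])$ for all large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a path missing $B_r$ stays in the complementary component containing its endpoints. Hence $\theta^{\pm1}$ and the tightening homotopies satisfy the definition of $U_r$. In (ii), elements of the product are proper because the $A_i$ are disjoint. Continuity follows from (i), since only finitely many $A_i$ meet $B_r$. The image lies in $N$ because finite products are dense.

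For the other two parts we need an observation. Suppose an automorphism $\theta$ moves finitely many edges, and $A$ is a finite subgraph containing these edges and their images. Then $\theta\in\Aut(A)$. Indeed, write a reduced path as $\gamma_0e_1\gamma_1\cdots e_k\gamma_k$, with the $\gamma_j$ in $A$ and the edges $e_j$ outside $A$. Since $\theta(\gamma_j)$ is trivial only when $\gamma_j$ is, no $e_j$ cancels after we apply $\theta$. Thus a path lies in $A$ exactly when its image does.

Now let $h$ be a proper homotopy equivalence, and let $\{w_v\}$ be a locally finite family of paths, with $w_v$ going from $h(v)$ to the vertex $v$. Dragging the images of the vertices along these paths and tightening is a proper homotopy. It replaces $h$ by the automorphism
$$\theta(e)=w_v^{-1}\,h(e)\,w_{v'}\qquad\text{for each edge $e$ from $v$ to $v'$.}$$
If $h$ is the identity off a compact set, take almost all $w_v$ constant. Then $\theta$ moves finitely many edges, and (iii) follows.

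For (iv), choose a representative $g$ moving finitely many edges and a representative $h$ as in the definition of $U_r$. Let $u_v$ be the track of $v$ under a proper homotopy from $g$ to $h$. These tracks form a locally finite family, so almost all of them miss $B_r$. Take $w_v$ constant for $v\in B_r$, and take $w_v=u_v^{-1}$ whenever $u_v$ misses $B_r$. For the finitely many remaining $v$, choose $w_v$ in the closure of the complementary component containing $v$. The resulting $\theta$ fixes the edges of $B_r$, and it sends every other edge to a path using no edge of $B_r$. Also $\theta(e)=g(e)=e$ for almost every $e$. The observation now applies with $A=\Gamma[r,s]$ for large $s$.
\end{proof}

\section{Slicing an Infinite Graph}\label{slicing}

\subsection{Outline}

Throughout this section $\Gamma$ has infinite rank. We call an automorphism \textit{sliced} if it fixes every edge of $T$. The name reflects the analogy with \cite{D1}, since cutting a Loch Ness Monster surface along a ray produces a Sliced Loch Ness Monster. We first reduce general automorphisms of finite subgraphs to sliced ones, and then use the room available for moving sliced automorphisms around. Both steps need spare loops, which the following definition provides.

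\begin{definition}\label{spaced}
A sequence of pairs $A_i\subseteq A_i^+$ of finite connected subgraphs is \textit{spaced} if
\begin{enumerate}[(i)]
\item the $A_i^+$ are pairwise disjoint,
\item the number of loops in $A_i^+$ but not in $A_i$ is at least the number of vertices of $A_i$, and
\item every ray in $T_\ell$ contains infinitely many vertices outside $\bigcup_iA_i^+$.
\end{enumerate}
\end{definition}

\subsection{Sliced Automorphisms}

A reduced path is determined by its endpoints and by the element of the free group $F(L)$ obtained by collapsing $T$. Sliced automorphisms therefore correspond to automorphisms $\alpha$ of $F(L)$. Under this correspondence, the image of a loop $a$ lies in the smallest connected subgraph containing $a$ and the letters of $\alpha(a)$. If $A$ is a finite connected subgraph with set of loops $Y$, then the sliced elements of $\Aut(A)$ form a copy of $\Aut(F(Y))$.

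\begin{lemma}\label{two}
Let $A\subseteq A^+$ be finite connected subgraphs satisfying Definition \ref{spaced}(ii). There exists $p\in\Aut(A^+)$ such that every $g\in\Aut(A)$ can be written as
$$g=p\beta p^{-1}\gamma$$
with $\beta,\gamma\in\Aut(A^+)$ sliced. When $g=1$ we may take $\beta=\gamma=1$.
\end{lemma}

\begin{proof}
Fix a vertex $b\in A$ and let $t_v$ be the path in $T$ from $b$ to $v$. These paths identify $F=\pi_1(A^+,b)$ with the free group on the loops of $A^+$. An element of $\Aut(A^+)$ is given by a pair $(\alpha,u)$. Here $\alpha\in\Aut(F)$ is its restriction to $F$, and $u$ is the function from the vertices of $A^+$ to $F$ defined by $t_v\mapsto u(v)t_v$. Every pair with $u(b)=1$ occurs, the sliced elements are the pairs $(\alpha,1)$, and
$$(\alpha,u)(\alpha',u')=(\alpha\alpha',\,(\alpha\circ u')\,u).$$

Let $\rho(v)$ be the vertex of $A$ nearest to $v$. Set $c_b=1$, and assign to the other vertices $w\in A$ distinct loops $c_w$ which lie in $A^+$ but not in $A$. Define $c(v)=c_{\rho(v)}$ and $p=(1,c)$.

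Let $g=(\alpha,u)\in\Aut(A)$. Since $g$ fixes the edges outside $A$, we have $u(v)=u(\rho(v))$, and this is a word in the loops of $A$. So there is an automorphism $\beta$ of $F$ which sends each $c_w$ to $c_wu(w)^{-1}$ and fixes the other loops. It satisfies $\beta(c(v))^{-1}c(v)=u(v)$ for every $v$. Therefore
$$p\,(\beta,1)\,p^{-1}=(\beta,c)(1,c^{-1})=(\beta,u).$$
Multiplying on the right by $\gamma=(\beta^{-1}\alpha,1)$ gives $g$.
\end{proof}

\subsection{Loch Ness Monsters}

For a countable discrete group $G$, let
$$\W(G)=G^{\Z}\rtimes\Sym(\Z)$$
with its usual Polish topology. A basic neighborhood of the identity consists of the elements whose permutation fixes each $m$ with $|m|\le M$ and whose coordinates at these $m$ are trivial. Call an element \textit{finitary} if its permutation moves finitely many integers and almost all of its coordinates are trivial. Finitary elements are dense. We regard $G$ as the subgroup at coordinate $0$.

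The next lemma replaces the cutting of a Disk with Handles into Sliced Loch Ness Monsters in \cite[Section 4]{D1}. Our pieces may share edges of $T$, because these edges are fixed.

\begin{lemma}\label{monsters}
Let $A_i\subseteq A_i^+$ be spaced, let $Y_i$ be the set of loops of $A_i^+$, and let $G_i=\Aut(F(Y_i))$. The homomorphism $\prod_iG_i\to N$ given by sliced automorphisms extends to a continuous homomorphism
$$\psi:\prod_i\W(G_i)\to N.$$
\end{lemma}

\begin{proof}
Let $v_i$ be the vertex of least depth in $A_i^+$. It lies in $T_\ell$ because $A_i^+$ contains a loop. Choose a ray $R_i\subseteq T_\ell$ descending from $v_i$. Each $R_i$ carries infinitely many loops outside $\bigcup_jA_j^+$. Selecting loops one at a time, we obtain pairwise disjoint infinite sets $Z_i$ of such loops, with $Z_i$ on $R_i$. Identify $Y_i\cup Z_i$ with $Y_i\times\Z$ so that $Y_i$ corresponds to $Y_i\times\{0\}$.

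The group $\W(G_i)$ acts on $F(Y_i\times\Z)$. The permutation moves the free factors $F(Y_i\times\{m\})$, and the coordinates act within them. Fixing all remaining loops, we get an action of $\prod_i\W(G_i)$ on $F(L)$, and hence an action on $\Pi$ by sliced automorphisms.

We check that these automorphisms are proper. Consider an element with permutations $\sigma_i$. The image of a loop in $Y_i\times\{m\}$ lies in the smallest connected subgraph $H_{i,m}$ containing $Y_i\times\{m,\sigma_i(m)\}$. Fix $r$, and let $I$ be the finite set of indices for which $v_i\in B_r$. Choose $M\geq0$ so that for $i\in I$ and $|m|>M$ the loops of $Y_i\times\{m\}$ have depth greater than $r$. If $i\notin I$, then $H_{i,m}$ lies below $v_i$ and misses $B_r$. If $i\in I$ and both $|m|$ and $|\sigma_i(m)|$ exceed $M$, then $H_{i,m}$ is a segment of $R_i$ with some loops, and again it misses $B_r$. Only finitely many pairs $(i,m)$ remain. The same holds for the inverse element, so we obtain a homomorphism $\psi$ to $\PMap(\Gamma)$.

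Consider the open subgroup of elements such that, for $i\in I$ and $|m|\le M$, we have $\sigma_i(m)=m$ and the coordinate at $m$ is trivial. For such an element, every loop which is moved lies in an $H_{i,m}$ missing $B_r$. By Lemma \ref{supports}(i) this subgroup maps into $U_r$, so $\psi$ is continuous. Finally, the elements which are finitary in finitely many factors and trivial in the others are dense, and they map into $\PMap_c(\Gamma)$. Thus the image of $\psi$ lies in $N$.
\end{proof}

\section{Main Results}\label{main}

\subsection{Background}

A Polish group $G$ has \textit{ample generics} if for every $k$ the action of $G$ on $G^k$ by simultaneous conjugation has a comeager orbit. This notion originates in \cite{HHLS}. A subset of $G$ is \textit{countably syndetic} if countably many of its left translates cover $G$.

\begin{theorem}[Kechris--Rosendal {\cite[Section 6]{KR}}]\label{KR}
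Let $G$ be a Polish group with ample generics.
\begin{enumerate}[(i)]
\item If $V\subseteq G$ is symmetric and countably syndetic, then $V^{10}$ is a neighborhood of the identity.
\item $G$ has the small index property.
\item If $V_1\subseteq V_2\subseteq\cdots$ are symmetric sets with union $G$, then some $V_j^{10}$ is a neighborhood of the identity.
\end{enumerate}
\end{theorem}

A group satisfying (i) with some fixed exponent in place of $10$ is called \textit{Steinhaus}. Every Steinhaus group has automatic continuity \cite[Proposition 2]{RS}. The following lemma is proved by the usual argument for the infinite symmetric group.

\begin{lemma}\label{ample}
For any countable groups $G_1,G_2,\dots$, the group $\prod_i\W(G_i)$ has ample generics.
\end{lemma}

\begin{proof}
A countable product of comeager sets is comeager, so it is enough to treat a single $\W(G)$. This is the group of permutations of $\Z\times G$ commuting with the right action of $G$. A $k$-tuple in $\W(G)$ is an action of the free group $F_k$ by such permutations, and it induces an action on $\Z$.

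By a \textit{piece} we mean a free right $G$-set with finitely many $G$-orbits, together with a commuting action of $F_k$ which is transitive on these orbits. There are countably many isomorphism types of pieces. For $m\in\Z$, the condition that $m$ has a finite $F_k$-orbit is open in $\W(G)^k$. So is the condition that a given type of piece occurs at least a given number of times. Both conditions are dense, because finitary tuples are dense and further pieces can be inserted far from the support of a finitary tuple.

Hence for a comeager set of tuples, $\Z\times G$ is a disjoint union of pieces in which every type occurs infinitely often. Matching up the pieces conjugates any such tuple to any other.
\end{proof}

\subsection{Fragmentation}

The next lemma is modeled on the fragmentation lemma in \cite[Section 5]{D1}, whose first version is credited there to Domat. We need the same two families of subgraphs to work for every term of a sequence.

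\begin{lemma}[Fragmentation]\label{frag}
Suppose $\Gamma$ has infinite rank and $f_n\to1$ in $N$. There are spaced sequences $A_i\subseteq A_i^+$ and $D_i\subseteq D_i^+$, and sequences $g_n\to1$ in $\prod_i\Aut(A_i)$ and $h_n\to1$ in $\prod_i\Aut(D_i)$, such that $f_n=[g_n][h_n]$ for all $n$.
\end{lemma}

\begin{proof}
We remove compactly supported approximations alternately from the left and from the right. Set $r_1=0$, $r_2=1$, and $f_{n,0}=f_n$. At stage $j\geq1$ we have numbers $r_j<r_{j+1}$ and elements $f_{n,j-1}\in N$ tending to $1$ as $n\to\infty$. When $j\ge2$ these elements lie in $U_{r_j}$.

Since $\PMap_c(\Gamma)$ is dense in $N$, we can choose $c_{n,j}\in\PMap_c(\Gamma)$ so that
$$f_{n,j}=\begin{cases}c_{n,j}^{-1}\,f_{n,j-1}&\text{if $j$ is odd,}\\ f_{n,j-1}\,c_{n,j}^{-1}&\text{if $j$ is even}\end{cases}$$
lies in $U_{r_{j+1}}$. We take $c_{n,j}=1$ whenever $f_{n,j-1}\in U_{r_{j+1}}$, which holds for all but finitely many $n$. In particular $f_{n,j}\to1$ as $n\to\infty$. For $j\geq2$ we have $c_{n,j}\in U_{r_j}$. By parts (iii) and (iv) of Lemma \ref{supports}, there is a single $s_j\geq r_{j+1}$ such that every $c_{n,j}$ is represented in $\Aut(\Gamma[r_j,s_j])$. Fix such representatives, using the identity when $c_{n,j}=1$. To finish the stage, let $s_j^+$ be $s_j$ plus the number of vertices of $B_{s_j}$, and set $r_{j+2}=s_j^++2$.

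Let the $A_i$ be the components of the subgraphs $\Gamma[r_j,s_j]$, for odd $j$, which contain a loop. The omitted components are trees and have no nontrivial automorphisms. Let $A_i^+$ be the component of $\Gamma[r_j,s_j^+]$ containing $A_i$. The $A_i^+$ are disjoint. A ray of $T_\ell$ descending through $A_i$ provides $s_j^+-s_j$ loops in $A_i^+$ which are not in $A_i$. No vertex of depth $s_j^++1$ with $j$ odd lies in any $A_i^+$. So this sequence is spaced. Define $D_i\subseteq D_i^+$ in the same way using even $j$.

Let $g_n$ and $h_n$ be the products of the representatives of the $c_{n,j}$ over odd and even $j$, respectively. Each coordinate is trivial for large $n$, so $g_n\to1$ and $h_n\to1$. For every $k$,
$$f_n=(c_{n,1}c_{n,3}\cdots c_{n,2k-1})\;f_{n,2k}\;(c_{n,2k}\cdots c_{n,4}c_{n,2}).$$
As $k\to\infty$ the middle term tends to $1$, since it lies in $U_{r_{2k+1}}$. The outer terms tend to $[g_n]$ and $[h_n]$ by Lemma \ref{supports}(ii).
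\end{proof}

\subsection{Proof of Theorem A}

We first combine fragmentation with the results of Section \ref{slicing}.

\begin{proof}[Proof of Theorem D]
Write $f_n=[g_n][h_n]$ as in Lemma \ref{frag}. It suffices to write $[g_n]$ as a product of two factors of the required kind, since $[h_n]$ is handled identically.

Apply Lemma \ref{two} to each pair $A_i\subseteq A_i^+$. With $G_i$ as in Lemma \ref{monsters}, we get one element $p\in\prod_i\Aut(A_i^+)$ and elements $\beta_n,\gamma_n\in\prod_iG_i$ with $g_n=p\beta_np^{-1}\gamma_n$. The coordinates of $\beta_n$ and $\gamma_n$ are trivial wherever those of $g_n$ are, so both sequences tend to $1$. Let $\psi$ be given by Lemma \ref{monsters}. Its domain has ample generics by Lemma \ref{ample}, and
$$[g_n]=\bigl([p]\,\psi(\beta_n)\,[p]^{-1}\bigr)\,\psi(\gamma_n).$$
We take $\psi_1$ to be $\psi$ followed by conjugation by $[p]\in N$, and $\psi_2=\psi$.

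It remains to see that each $x\in\prod_iG_i$ is a commutator in $\prod_i\W(G_i)$. This is the standard shift trick, as used in \cite{D1}. Let $\tau$ act by $m\mapsto m+1$ in every factor, and let $y=\prod_{m\geq0}\tau^mx\tau^{-m}$. Then $x=y\tau y^{-1}\tau^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
In finite rank $N$ is discrete by Lemma \ref{finiterank}, and there is nothing to prove. Assume the rank is infinite. Since $N$ is metrizable, a subset is a neighborhood of the identity if it contains a tail of every sequence $f_n\to1$. Fix such a sequence and decompose it by Theorem D.

Let $V\subseteq N$ be symmetric and countably syndetic. If $\psi_k(x)$ and $\psi_k(y)$ lie in the same left translate of $V$, then $x^{-1}y\in\psi_k^{-1}(V^2)$. So $\psi_k^{-1}(V^2)$ is symmetric and countably syndetic in $\W_k$. By Theorem \ref{KR}(i), $\psi_k(x_{n,k})\in V^{20}$ for large $n$, and so $f_n\in V^{80}$ for large $n$. Thus $N$ is Steinhaus with exponent $80$ and has automatic continuity.

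Let $H\leq N$ have index less than $2^{\aleph_0}$. Each $\psi_k^{-1}(H)$ is open by Theorem \ref{KR}(ii). Hence $f_n\in H$ for large $n$, and $H$ is open.

Any $f\in N$ is the first term of the sequence $f,1,1,\dots$, so it is a product of four commutators. Suppose the subgroup $H$ above is normal. The open normal subgroup $\psi_k^{-1}(H)$ meets the comeager conjugacy class of $\W_k$ and therefore contains it. A comeager subgroup is the whole group, so $f\in H$. Thus $H=N$.
\end{proof}

We record one more consequence. A group is \textit{strongly bounded} if all of its isometric actions on metric spaces have bounded orbits. A Polish group is \textit{coarsely bounded} if this holds for continuous actions.

\begin{corollary}
If $\Gamma$ has infinite rank and $N$ is coarsely bounded, then $N$ is strongly bounded. In particular, the mapping class group of the Loch Ness Monster graph is strongly bounded.
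\end{corollary}

\begin{proof}
Given an isometric action and a point $z$, let $\lambda(f)=d(fz,z)$. In the setting of Theorem D, each $\lambda\circ\psi_k$ is bounded near the identity by Theorem \ref{KR}(iii). So $\lambda$ is bounded along every sequence tending to $1$, and hence on some neighborhood $U$ of the identity. Coarse boundedness gives a finite set $S$ and an integer $m$ with $N=(U\cup S)^m$ \cite{Ros}, so $\lambda$ is bounded. For the Loch Ness Monster graph, $\Map(\Gamma)$ is coarsely bounded by \cite{DHK1} and equals $N$ by Theorem \ref{flux} below.
\end{proof}

\section{Extending Results}\label{extending}

\subsection{Background}

Except in the proofs of Theorems B and C, we assume that $\Gamma$ has infinite rank. For a vertex $v\in T_\ell$, let $L_v$ be the set of loops below $v$, and let $H_v\subseteq H_1(\Gamma;\Q)$ be their span. If $f\in\PMap(\Gamma)$, then $f_*H_v\cap H_v$ has finite codimension in both $f_*H_v$ and $H_v$. The \textit{flux} of $f$ at $v$ is
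$$\Phi_v(f)=\dim\frac{f_*H_v}{f_*H_v\cap H_v}-\dim\frac{H_v}{f_*H_v\cap H_v}.$$
Flux is defined in \cite{DHK1} using coranks of free factors, and these can be computed in homology as above.

\begin{theorem}[Domat--Hoganson--Kwak \cite{DHK1,DHK2}]\label{flux}
Each $\Phi_v:\PMap(\Gamma)\to\Z$ is a homomorphism, and the intersection of their kernels is $N$.
\end{theorem}

Call $\varphi\in\Z^L$ a \textit{flow} if $\varphi_o=0$ and $\varphi_v=\sum_w\varphi_w$ for every $v$, where $w$ runs over the children of $v$ in $T_\ell$. The space $H_v$ is the direct sum of the corresponding $H_w$ and a line, and the difference of dimensions above is additive over direct sums. Hence $\Phi(f)=(\Phi_v(f))_v$ is a flow. If $v$ has $k_v$ children in $T_\ell$, then the group $\mathcal F$ of flows is isomorphic to $\prod_v\Z^{k_v-1}$. This is $\Z^{|E_\ell|-1}$ when $E_\ell$ is finite, and a product of infinitely many copies of $\Z$ otherwise.

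We will detect the failure of automatic continuity by a standard count.

\begin{lemma}\label{count}
If a Polish group maps onto a torsion-free abelian group of cardinality $2^{\aleph_0}$, then it has neither automatic continuity nor the small index property.
\end{lemma}

\begin{proof}
The abelian group has rank $2^{\aleph_0}$, so it has $2^{2^{\aleph_0}}$ homomorphisms to $\Q$. A Polish group has at most $2^{\aleph_0}$ continuous homomorphisms to the discrete group $\Q$. The kernel of a discontinuous one has countable index and is not open.
\end{proof}

\subsection{Permuting the Loops}

We realize $X$ as the subspace $L\cup E$ of the end compactification of $T$, and we set $P=\Homeo(X,E)$. Let $P_r\leq P$ consist of the elements which fix each loop of depth at most $r$ and which preserve, for each vertex $v$ of depth $r+1$, the set of loops and ends below $v$. These open subgroups form a neighborhood basis of the identity in the Polish group $P$.

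\begin{lemma}\label{iota}
There is a continuous homomorphism $\iota:P\to\Map(\Gamma)$ such that $\iota(\sigma)$ acts as $\sigma$ on $E$ and on the basis $L$ of $H_1(\Gamma;\Q)$.
\end{lemma}

\begin{proof}
For each vertex $v\notin T_\ell$ choose an end $x_v$ below it. Given $\sigma\in P$, send $v$ to the vertex of the same depth on the ray from $o$ to $\sigma(x_v)$. On the vertices of $T_\ell$ use $\sigma$ itself. This map of vertices extends continuously to the ends by $\sigma$, so sending edges to geodesics gives a proper map of $T$. Extend it to $\Gamma$ by sending each loop $a$ to $\sigma(a)$, preserving orientation.

Two proper maps of $T$ which agree on $L$ and $E$ are properly homotopic relative to $L$, by the homotopy along geodesics. The construction therefore respects composition up to proper homotopy and defines a homomorphism $\iota$. If $\sigma\in P_{r+1}$, then the maps for $\sigma^{\pm1}$ and these homotopies fix $B_{r+1}$ and preserve the part of $\Gamma$ below each vertex of depth $r+1$. So $\iota(P_{r+1})\subseteq U_r$.
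\end{proof}

If $\sigma$ is the identity on $E$, then the flux of $\iota(\sigma)$ at $v$ is the net number of loops leaving $L_v$:
\begin{equation}\label{net}
\Phi_v(\iota(\sigma))=|\sigma(L_v)\setminus L_v|-|L_v\setminus\sigma(L_v)|.
\end{equation}
The next lemma is a version of the loop shift construction in \cite{DHK2}.

\begin{lemma}\label{realize}
Every flow $\varphi$ equals $\Phi(\iota(\sigma))$ for some $\sigma\in P$ which is the identity on $E$.
\end{lemma}

\begin{proof}
On the edge from $v$ to its parent draw $|\varphi_v|$ strands, directed toward the parent if $\varphi_v>0$ and away from it otherwise. At each vertex the numbers of incoming and outgoing strands agree, so we may pair them. Strands on one edge have the same direction, so they join up without backtracking into a locally finite family of oriented lines in $T_\ell$.

On each line choose a set of loops which is unbounded in both directions, with these sets pairwise disjoint. Let $\sigma$ move each chosen loop to the next one on its line and fix all other loops. A finite subgraph meets only finitely many of the segments from $a$ to $\sigma(a)$, so $\sigma$ extends to a homeomorphism of $X$ which is the identity on $E$. Each strand on the edge above $v$ contributes one loop to \eqref{net}, with the required sign, and nothing else contributes.
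\end{proof}

It follows that $\PMap(\Gamma)/N\cong\mathcal F$, as in \cite{DHK2}. Since $N$ is perfect by Theorem A, it is the commutator subgroup of $\PMap(\Gamma)$. In particular $\mathcal F$ is the abelianization of $\PMap(\Gamma)$, and $N$ is normal in $\Map(\Gamma)$.

\begin{proof}[Proof of Theorem B]
In finite rank all three conditions hold by Lemma \ref{finiterank}. Suppose the rank is infinite. If $E_\ell$ is finite, then $N$ is a closed subgroup of countable index in $\PMap(\Gamma)$. It is open by the Baire category theorem, so both properties pass from $N$ to $\PMap(\Gamma)$. If $E_\ell$ is infinite, both fail by Lemma \ref{count} applied to $\mathcal F$.
\end{proof}

\subsection{The Full Mapping Class Group}

We need two general facts. The first may be known to experts, and we include its proof.

\begin{lemma}\label{extension}
Let $G$ be a Polish group, and let $K$ be a closed normal subgroup with automatic continuity. Then $G$ has automatic continuity if and only if $G/K$ does.
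\end{lemma}

\begin{proof}
The property clearly passes to $G/K$. Conversely, let $\phi:G\to H$ be a homomorphism to a separable group. It is enough to treat second countable $H$ (see the discussion after \cite[Proposition 2]{RS}), and after completing we may assume $H$ is Polish.

Let $\hat G\leq G\times H$ be the closure of the graph of $\phi$, and let $\hat K$ be the graph of $\phi|_K$. Since $\phi|_K$ is continuous, $\hat K$ is closed. It is normalized by the graph of $\phi$, so it is normal in $\hat G$. The homomorphism
$$s:G/K\to\hat G/\hat K,\qquad s(gK)=(g,\phi(g))\hat K$$
is continuous by hypothesis and has dense image. It is a section of the continuous projection $\pi:\hat G/\hat K\to G/K$. Thus $s\pi$ is the identity on a dense set, hence everywhere, and $s$ is onto. This says that $\hat G$ equals the graph of $\phi$. The projection $\hat G\to G$ is then a continuous bijective homomorphism of Polish groups. It is a homeomorphism by the open mapping theorem, so $\phi$ is continuous.
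\end{proof}

Let $D\subseteq Z$ be nonempty closed subsets of a compact metric space $M$, and let $C$ be a compact space. We say $M$ is obtained from $Z$ by \textit{adding copies of $C$ along $D$} if $M\setminus Z$ is the disjoint union of infinitely many clopen sets $C_n\cong C$ whose diameters tend to zero and which accumulate exactly on $D$. For example, $X$ is obtained from $E$ by adding points along $E_\ell$.

\begin{lemma}\label{adding}
Suppose $M$ and $M'$ are obtained from $Z$ and $Z'$ by adding copies of $C$ along $D$ and $D'$. Then every homeomorphism $h:(Z,D)\to(Z',D')$ extends to a homeomorphism $M\to M'$.
\end{lemma}

\begin{proof}
Choose $z_n\in D$ nearest to $C_n$ and $z_n'\in D'$ nearest to $C_n'$. The distances to these points tend to zero, and the sequences $h(z_n)$ and $z'_n$ both have $D'$ as their set of cluster points. By a lemma of von Neumann, two sequences in a compact metric space with the same cluster points become asymptotic after one is permuted \cite{Halmos}. So there is a permutation $\nu$ with $d(h(z_n),z'_{\nu(n)})\to0$. Extend $h$ by any homeomorphisms $C_n\to C'_{\nu(n)}$. The result is a continuous bijection of compact spaces.
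\end{proof}

Let $P_0'=\iota^{-1}(N)$. This is the closed normal subgroup of elements of $P$ which are the identity on $E$ and have zero flux.

\begin{lemma}\label{kernel}
The group $P_0'$ has automatic continuity, and $\iota$ induces an isomorphism of topological groups $P/P_0'\cong\Map(\Gamma)/N$.
\end{lemma}

\begin{proof}
By Lemma \ref{adding}, $P$ realizes every homeomorphism of $(E,E_\ell)$. By Lemma \ref{realize} and Theorem \ref{flux}, it also realizes all of $\PMap(\Gamma)/N$. So the continuous homomorphism $P\to\Map(\Gamma)/N$ is onto, and the second statement follows from the open mapping theorem.

Next we show that the finitely supported permutations of $L$ are dense in $P_0'$. Fix $\sigma\in P_0'$ and $r$. Partition $L$ into the singletons of depth at most $r$ and the sets $L_v$ with $v$ of depth $r+1$. The set $S$ of loops which $\sigma$ moves to a different part is finite. Since the flux vanishes, $|S\cap\Lambda|=|\sigma(S)\cap\Lambda|$ for each part $\Lambda$. Let $c$ agree with $\sigma$ on $S$, and let it map each $\Lambda\setminus S$ to $\Lambda\setminus\sigma(S)$ by a bijection moving finitely many loops. Then $c$ is finitely supported and $\sigma c^{-1}\in P_r$.

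A finitely supported element of $P_r$ only permutes loops within the components of $\Gamma[r,s]$, for large $s$. Also, for disjoint finite connected subgraphs, the product of the symmetric groups on their loops maps continuously to $P_0'$. Together with density, these are the only facts used in the proof of Lemma \ref{frag}. That proof, with $P_r$ in place of $U_r$, therefore applies to any sequence tending to $1$ in $P_0'$. It writes the sequence as a product of two sequences, each tending to $1$ in a group $\prod_i\Sym(Y_i)$, where the $Y_i$ are the sets of loops of a spaced sequence.

In the proof of Lemma \ref{monsters}, the subgroup $\prod_i\W(\Sym(Y_i))$ acts by permutations of $L$. Since the subgraphs $H_{i,m}$ are locally finite, these permutations extend to $X$ by the identity on $E$. The open subgroup used there maps into $P_r$, and a dense subgroup acts by finitely supported permutations. So we obtain a continuous homomorphism $\prod_i\W(\Sym(Y_i))\to P_0'$, whose domain has automatic continuity by Lemma \ref{ample}. Any homomorphism from $P_0'$ to a separable group thus sends both of our sequences, and hence their product, to sequences tending to $1$.
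\end{proof}

Our last ingredient is the rank zero case.

\begin{theorem}[Bestvina--Domat--Rafi \cite{BDR}]\label{stone}
Let $Z$ be a compact, metrizable, totally disconnected space. Suppose $Z$ is stable, meaning that every $z\in Z$ has a basis of clopen neighborhoods $O$ for which the pairs $(O,z)$ are all homeomorphic. Then $\Homeo(Z)$ has automatic continuity.
\end{theorem}

\begin{proof}[Proof of Theorem C]
Suppose first that the rank is finite. Then $\PMap(\Gamma)$ is discrete, and the quotient of $\Map(\Gamma)$ by it is $\Homeo(E)$. The group $\Homeo(X,E)$ is the product of $\Homeo(E)$ and a finite group. The equivalence follows from Lemma \ref{extension}, and the stable case follows from Theorem \ref{stone}.

Now let the rank be infinite. By Theorem A and Lemma \ref{extension}, $\Map(\Gamma)$ has automatic continuity exactly when $\Map(\Gamma)/N$ does. By Lemmas \ref{kernel} and \ref{extension}, this holds exactly when $P$ has automatic continuity.

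Assume $\Gamma$ is stable. We encode the pair $(X,E)$ in a single space. Form $X_1$ by adding points along all of $X$, and form $Z$ from $X_1$ by adding Cantor sets along $E$. Then $X_1$ is the closure of the set of isolated points of $Z$, the set $X$ is what remains of $X_1$ when these points are removed, and $E=X_1\cap\overline{Z\setminus X_1}$. Restriction therefore gives a continuous homomorphism $\Homeo(Z)\to P$. It is onto by two applications of Lemma \ref{adding}, so it is a quotient map. By Theorem \ref{stone}, it suffices to show that $Z$ is stable.

A point of $Z\setminus E$ has a basis of clopen neighborhoods which are all singletons, all convergent sequences, or all Cantor sets. For $x\in E$, take a basis $\{O_k\}$ in $E$ as in the definition of a stable graph. Extend it to a basis of clopen neighborhoods $O_k'$ of $x$ in $Z$ with $O_k'\cap E=O_k$. If $x\notin E_\ell$, we may assume that each $O_k'$ misses the closed set $L\cup E_\ell$. Then $O_k'$ is obtained from $O_k$ by adding points along $O_k\cap E_\ell$ if this is nonempty, then points along the whole resulting space, and then Cantor sets along $O_k$. By Lemma \ref{adding} the pairs $(O_k',x)$ are all homeomorphic, as required.

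For the last statement, let $E$ be the ordinal space $\omega^\omega+1$, and let
$$E_\ell=\{\omega^n: n\geq0\}\cup\{\omega^\omega\}.$$
The points of $E_\ell$ have distinct Cantor--Bendixson ranks in $E$, so every $\sigma\in P$ fixes $E_\ell$ pointwise. Consequently $\sigma(L_v)$ differs from $L_v$ by a finite set for each $v$. The right side of \eqref{net} then defines a homomorphism from all of $P$ to $\Z^L$. Its image contains $\mathcal F$ by Lemma \ref{realize}, so it is torsion-free of cardinality $2^{\aleph_0}$. By Lemma \ref{count}, $P$ does not have automatic continuity, and hence neither does $\Map(\Gamma)$.
\end{proof}

\end{document}
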